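\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Diffusive limit for the myopic self-avoiding walk in $d\ge3$:\\
a short proof without sector conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{myopic (or `true') self-avoiding walk} is a nearest neighbour walk on $\Z^d$ repelled by its own local time. For $d\ge3$, in a stationary regime, Horv\'ath, T\'oth and Vet\H o proved diffusive bounds for general rate functions. They also proved a CLT when the stationary measure is Gaussian and the rate function is a quartic polynomial with small leading coefficient.

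We give a short proof of their theorem, with no Fock space, no resolvent and no sector condition. The upper bound and the CLT come from the same inequality, which expresses transience of $\Z^d$. For the CLT it is combined with a commutator identity for Mehler's operator. The restrictions on the degree and on the leading coefficient disappear.
\end{abstract}

\section{Introduction and background}

\subsection{Background}

Fix $d\ge3$ and a smooth rate function $w:\R\to(0,\infty)$ with $\gamma:=\inf w>0$. Write $w=\gamma+s+r$, where
\[
s(u):=\frac{w(u)+w(-u)}2-\gamma,\qquad r(u):=\frac{w(u)-w(-u)}2 .
\]
We assume throughout that, for some $0<\varepsilon<c$ and $C<\infty$,
\begin{equation}\label{assumptions}
\inf_{u\in\R} r'(u)>c,\qquad s(u)+r'(u)\le C\exp\{(c-\varepsilon)u^2/2\}.
\end{equation}
These are the assumptions of \cite{htv10}, except that the bound on $r'$ is replaced there by the requirement that $r$ be entire with $\sum_n(2/c)^{n/2}|r^{(n)}(0)|<\infty$. That requirement is stronger, since it gives $r'(u)\le C\exp\{\sqrt{c/2}\,|u|\}$.

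The \emph{myopic self-avoiding walk} $t\mapsto X(t)\in\Z^d$ starts at the origin. At time $t$ it jumps from its position $x$ to a neighbour $y$ with rate $w(\ell(t,x)-\ell(t,y))$, where
\[
\ell(t,z):=\ell(0,z)+|\{0\le u\le t: X(u)=z\}|
\]
is the local time, with a real-valued initial profile $\ell(0,\cdot)$.

The model goes back to Amit, Parisi and Peliti \cite{app}. Its behaviour depends on the dimension:
\begin{itemize}
\item[--] For $d=1$ the scale is $t^{2/3}$ and the limit is not Gaussian. See \cite{toth95}, \cite{tw}, \cite{tv11} and, for a recent functional limit theorem, \cite{kmmp}.
\item[--] For $d=2$ a logarithmic correction to diffusive scaling is predicted. See \cite{tv12}, \cite{cg} for results on the continuum analogue.
\item[--] For $d\ge3$ a Brownian limit is predicted. The basic rigorous result is the theorem of Horv\'ath, T\'oth and Vet\H o \cite{htv10}, published in \cite{htv12}.
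\end{itemize}

In \cite{htv10} the upper bound is obtained by expanding $r$ in a power series and bounding the covariances of all powers by induction. The CLT is obtained from the non-reversible form of the Kipnis\,--\,Varadhan theorem \cite{kv}, through a Fock space representation of the generator and a sharpened version of the graded sector condition of \cite{svy}. This last step forces $s$ to be quartic with small leading coefficient. The relaxed sector condition \cite{rsc} later simplified the graded one for generators whose symmetric part preserves the grading, which is not the case here. We do not know of another proof of the theorem, and the purpose of this paper is to give a simpler one.

\subsection{Formal setup and results}

Let $\Omega:=\R^{\Z^d}$, with shifts $\tau_z\omega(x):=\omega(z+x)$. The environment seen by the walker,
\[
\eta(t):=\tau_{X(t)}\ell(t,\cdot),
\]
is a Markov process on $\Omega$. Consider the formal Hamiltonian
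\begin{equation}\label{hamiltonian}
H(\omega):=2\sum_{\{x,y\}:\,|x-y|=1}R(\omega(x)-\omega(y)),
\qquad R(u):=\int_0^u r(u')\,\dd u',
\end{equation}
in which each bond is counted once. As in \cite{htv10}, $\pi$ denotes the \emph{centred Gibbs measure} for $H$; see \cite{funaki} for such measures. It is a weak limit of the finite volume measures $\pi_\Lambda$ with zero boundary condition, averaged over translations. It is invariant under $\omega\mapsto-\omega$, and invariant and ergodic under the shifts. When $r(u)=u$, it is the massless Gaussian free field with covariance $\frac12(-\Delta)^{-1}$.

From now on $\ell(0,\cdot)$ has law $\pi$, and $\bP$, $\bE$ refer to the joint law of the initial profile and the walk.

\begin{proposition}\label{prop:stat}
Almost surely the walk makes finitely many jumps in bounded time intervals. The process $t\mapsto\eta(t)$ is stationary and ergodic.
\end{proposition}

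\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(1)] There is $C<\infty$ such that, for all $t\ge0$ and $\theta\in\R^d$,
\begin{equation}\label{bounds}
2\gamma|\theta|^2t\le\bE\big((\theta\cdot X(t))^2\big)\le C|\theta|^2t .
\end{equation}
\item[(2)] Let $r(u)=u$ and let $s$ be a polynomial. Then the limits
\[
\sigma^2_{kl}:=\lim_{t\to\infty}t^{-1}\bE\big(X_k(t)X_l(t)\big)
\]
exist and form a non-degenerate matrix. As $N\to\infty$, the process $t\mapsto N^{-1/2}X(Nt)$ converges in finite dimensional distributions to Brownian motion with covariance $\sigma^2$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}

\paragraph{(1)}
Theorem \ref{thm:main} contains Theorem 1 of \cite{htv10}, where part (2) is proved for $s(u)=s_4u^4+s_2u^2+s_0$ with $s_4/\gamma$ small. As there, no CLT is claimed for non-linear $r$. The factor $2$ in \eqref{hamiltonian} is missing from the specification printed in \cite{htv10}. It is required for stationarity, and it is present in the integration by parts formula used in that paper.

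\paragraph{(2)}
The stationary measure, its time reversal symmetry and the use of the Brascamp\,--\,Lieb inequality come from \cite{htv10}. So does the idea of proving the lower bound with a martingale orthogonal to the compensator. Lemma \ref{lem:fb} is a standard bound \cite{svy}, \cite{klo}, which we prove by the forward\,--\,backward decomposition of Lyons and Zheng \cite{lz}. Approximating the drift by the range of the generator is the strategy of \cite{varadhan}, \cite{ly}. For walks in static divergence-free environments, the CLT is reduced to a uniqueness statement for gradient fields in \cite{kt}, \cite{toth25}, \cite{toth26}; the last paper also uses the weighted space of flows that appears below. Proving uniqueness by smoothing and estimating a commutator is the method of DiPerna and Lions \cite{dl}, carried out with Mehler's operator by Ambrosio and Figalli \cite{af}. What we add is Lemma \ref{lem:transience} and its use in the identity \eqref{commutator}.

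\paragraph{(3)}
Besides the properties of $\pi$ listed above and textbook facts, we quote only the Brascamp\,--\,Lieb inequalities and the martingale CLT. Both are stated where they are used.

\section{Diffusive bounds}

\subsection{Basic operators and time reversal}

We write $\cL^p:=\cL^p(\Omega,\pi)$, and $(\cdot,\cdot)$, $\norm{\cdot}$ for the scalar product and norm of $\cL^2$. The value of $C$ may change from line to line. Let $\cU$ be the set of the $2d$ unit vectors of $\Z^d$. For $x\in\Z^d$ and $e\in\cU$ put
\[
T_xf:=f\circ\tau_x,\qquad \nabla_e:=T_e-I,\qquad \partial:=\frac{\partial}{\partial\omega(0)},\qquad \xi_e(\omega):=\omega(0)-\omega(e),
\]
\[
w_e:=w(\xi_e),\qquad r_e:=r(\xi_e),\qquad \kappa_e:=\gamma+s(\xi_e).
\]
Thus $w_e=\kappa_e+r_e$ and $w(-\xi_e)=\kappa_e-r_e$. In particular $\kappa_e\ge\gamma$ and $|r_e|\le\kappa_e$. We shall often use that
\begin{equation}\label{flip}
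T_e\xi_{-e}=-\xi_e,\qquad T_e\kappa_{-e}=\kappa_e,\qquad T_er_{-e}=-r_e .
\end{equation}
The Gibbs property gives, for finitely supported $m\in\Omega$,
\begin{equation}\label{gibbs}
\int f(\omega+m)\,e^{-(H(\omega+m)-H(\omega))}\,\dd\pi(\omega)=\int f\,\dd\pi .
\end{equation}
Note also that $\partial H=2\sum_e r_e$.

\begin{lemma}\label{lem:bl}
We have $\kappa_e\in\cL^2$, and there is $K<\infty$ such that
\begin{equation}\label{bessel}
\sum_{x\in\Z^d}(T_xr_e,f)^2\le K\norm{f}^2,\qquad f\in\cL^2,\ e\in\cU .
\end{equation}
\end{lemma}

\begin{proof}
Let $e^{-V}$ be a probability density on a Euclidean space, with $V''\ge aI$ for some $a>0$. By \cite[Theorems 4.1 and 5.1]{bl}, the variance of a smooth function is at most $a^{-1}$ times the mean square of its gradient, and the even centred moments of a linear form of norm at most one do not exceed those of $N(0,1/a)$.

Under $\pi_\Lambda$, the increments of $\omega$ along the bonds form a random vector in a finite dimensional subspace of $\ell^2(\text{bonds})$. Its density is even and of the above type, with $a=2c$. Hence each increment $\xi$ satisfies $\int e^{\lambda\xi^2}\dd\pi_\Lambda\le(1-\lambda/c)^{-1/2}$ for $0\le\lambda<c$. By \eqref{assumptions},
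\[
\int\big(s(\xi)^2+r'(\xi)^2\big)\,\dd\pi_\Lambda\le C ,
\]
uniformly in $\Lambda$ and in the bond. For finitely supported $\alpha$, the function $\sum_x\alpha(x)T_xr_e$ is odd, and its terms depend on distinct bonds. So the variance inequality gives
\[
\int\Big(\sum_x\alpha(x)T_xr_e\Big)^2\dd\pi_\Lambda
\le\frac1{2c}\sum_x\alpha(x)^2\int r'(T_x\xi_e)^2\,\dd\pi_\Lambda\le K\sum_x\alpha(x)^2 .
\]
Both displays bound integrals of non-negative continuous functions. They survive averaging over translations and weak limits, so they hold for $\pi$. The first gives $\kappa_e\in\cL^2$, and the second is the dual form of \eqref{bessel}.
\end{proof}

Let $\Gamma$ be a nearest neighbour path on $[0,t]$, started at $0$, with finitely many jumps. Let $L_u\in\Omega$ be its occupation times up to time $u$. A pair $(\omega,\Gamma)$ determines the environments $\eta(u)=\tau_{\Gamma(u)}(\omega+L_u)$. Define the \emph{reversal}
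\[
\Theta_t(\omega,\Gamma):=\big(-\eta(t),\ \Gamma(t-\cdot)-\Gamma(t)\big),
\]
with the new path made right-continuous. Away from jump times, the environment along the reversed pair is $u\mapsto-\eta(t-u)$. A step $e$ taken from a state $\omega'$ becomes a step $-e$ taken from $-\tau_e\omega'$. By \eqref{flip}, \emph{these two steps have the same rate}.

\begin{lemma}\label{lem:reversal}
The walk does not explode, $\eta$ is stationary, and $\Theta_t$ preserves the law of $(\eta(0),X|_{[0,t]})$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the explosion time. Let $\dd\Gamma$ be counting measure on the sequence of steps times Lebesgue measure on the jump times. On $\{\zeta>t\}$ the law of $(\eta(0),X|_{[0,t]})$ is $p\,\dd\pi\,\dd\Gamma$, where
\[
p(\omega,\Gamma):=\exp\Big\{-\int_0^t\sum_e w_e(\eta(u))\,\dd u\Big\}\prod_{\text{jump times }u}w_{\Gamma(u)-\Gamma(u-)}(\eta(u-)).
\]
Reversal leaves the product unchanged and replaces $w_e$ by $w_e-2r_e$ in the exponent. Therefore
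\[
p\circ\Theta_t=p\,e^{D},\qquad D:=\int_0^t2\sum_er_e(\eta(u))\,\dd u=H(\omega+L_t)-H(\omega).
\]
By \eqref{gibbs} and the symmetries of $\pi$ and $\dd\Gamma$, the map $\Theta_t$ carries $e^{-D}\dd\pi\,\dd\Gamma$ to $\dd\pi\,\dd\Gamma$. Hence it preserves $p\,\dd\pi\,\dd\Gamma$. In particular, for measurable $B\subset\Omega$,
\[
\bP(\eta(t)\in B,\ \zeta>t)=\bP(-\eta(0)\in B,\ \zeta>t)\le\pi(B).
\]
So the expected number of jumps before time $t\wedge\zeta$ is at most $t\sum_e\int w_e\,\dd\pi<\infty$. Thus $\zeta=\infty$ almost surely, and $\eta(t)$ has law $\pi$.
\end{proof}

\subsection{Martingales and flows}

For a family $F=(F_e)_{e\in\cU}$ of functions with $\int w_eF_e^2\,\dd\pi<\infty$, let
\[
M^F(t):=\sum_{\text{jump times }u\le t}F_{X(u)-X(u-)}(\eta(u-))-\int_0^t\sum_e(w_eF_e)(\eta(u))\,\dd u .
\]
This compensated sum of jumps is a square integrable martingale, and
\begin{equation}\label{isometry}
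\bE\big(M^F(t)M^{F'}(t)\big)=t\sum_e\int w_eF_eF'_e\,\dd\pi .
\end{equation}

Call $F$ a \emph{flow} if $T_eF_{-e}=-F_e$ for all $e$. Let $\cV$ be the Hilbert space of flows with scalar product and norm
\[
\langle F,F'\rangle:=\frac12\sum_e\int\kappa_eF_eF'_e\,\dd\pi,\qquad \norm{F}_\kappa^2:=\langle F,F\rangle .
\]
We identify $\theta\in\R^d$ with the constant flow $(\theta\cdot e)_{e\in\cU}$. Since $\kappa_e\in\cL^2$, the gradient $\nabla v:=(\nabla_ev)_{e\in\cU}$ maps $\cL^4$ continuously into $\cV$. For $F\in\cV$ put $\Div F:=\sum_e\kappa_eF_e\in\cL^1$.

The change of variables $(e,\omega)\mapsto(-e,\tau_e\omega)$ preserves $\kappa_e$ and changes the signs of $r_e$ and $F_e$. It shows that, for $F\in\cV$ and $v\in\cL^4$,
\begin{equation}\label{flows}
\bE\big(M^F(t)^2\big)=2t\norm{F}_\kappa^2,\qquad \int v\Div F\,\dd\pi=-\langle\nabla v,F\rangle .
\end{equation}
For $g\in\cL^2$ define
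\[
\norm{g}_{-1}:=\sup\{(v,g):v\in\cL^4,\ \norm{\nabla v}_\kappa\le1\}\in[0,\infty].
\]

\begin{lemma}\label{lem:fb}
For $g\in\cL^2$ and $t>0$,
\[
\bE\Big(\Big(\int_0^tg(\eta(u))\,\dd u\Big)^2\Big)\le2t\norm{g}_{-1}^2 .
\]
\end{lemma}

\begin{proof}
Assume $\norm{g}_{-1}<\infty$. By the Riesz representation theorem there is $F\in\cV$ with $\norm{F}_\kappa=\norm{g}_{-1}$ and $(v,g)=-\langle\nabla v,F\rangle$ for all $v\in\cL^4$. By \eqref{flows}, $g=\Div F$. The flow $F^*(\omega):=F(-\omega)$ has the same norm as $F$, and
\[
M^F(t)+M^{F^*}(t)\circ\Theta_t=-2\int_0^tg(\eta(u))\,\dd u .
\]
Indeed, the jump terms cancel because $F^*_{-e}(-\tau_e\omega)=-F_e(\omega)$, and the rates in the two compensators add up to $w(\xi_e)+w(-\xi_e)=2\kappa_e$. By Lemma \ref{lem:reversal} and \eqref{flows}, each term on the left has second moment $2t\norm{g}_{-1}^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stat}]
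Only ergodicity remains. Let $f$ be bounded, with $f(\eta(t))=f(\eta(0))$ almost surely for each $t$. Put $g:=\Div\nabla f$, so that $\norm{g}_{-1}<\infty$ by \eqref{flows}. Then
\[
-t\norm{\nabla f}_\kappa^2=t\,(f,g)=\bE\Big(f(\eta(0))\int_0^tg(\eta(u))\,\dd u\Big)=O(\sqrt t)
\]
by Lemma \ref{lem:fb}. So $\nabla f=0$, and $f$ is constant by ergodicity of the shifts.
\end{proof}

\subsection{Diffusive bounds}

The next lemma is where transience enters. We state it for functions of two independent fields, as this form is needed for the CLT. Let $T_x$ and $\nabla_e$ act on $U\in\cL^2(\pi\otimes\pi)$ by shifting both variables, and put
\[
Q_eU(\omega):=\int r_e(\omega')\,U(\omega,\omega')\,\dd\pi(\omega').
\]

\begin{lemma}\label{lem:transience}
There is $C<\infty$ such that, for all $U\in\cL^2(\pi\otimes\pi)$ and $e\in\cU$,
\[
\norm{Q_eU}^2\le C\sum_{e'\in\cU}\norm{\nabla_{e'}U}_{\cL^2(\pi\otimes\pi)}^2 .
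\]
\end{lemma}

\begin{proof}
By shift invariance and \eqref{bessel},
\begin{equation}\label{sum}
\sum_x\norm{Q_eT_xU}^2=\int\sum_x\big(T_{-x}r_e,U(\omega,\cdot)\big)^2\,\dd\pi(\omega)\le K\norm{U}_{\cL^2(\pi\otimes\pi)}^2 .
\end{equation}
So $\phi(x):=\norm{Q_eT_xU}$ belongs to $\ell^2(\Z^d)$. Every $\phi\in\ell^2(\Z^d)$ satisfies
\[
\phi(0)^2\le C\sum_{x,e'}\big(\phi(x+e')-\phi(x)\big)^2 .
\]
This follows from Fourier inversion and Schwarz's inequality, since $1/\sum_l(1-\cos p_l)$ is integrable over $[-\pi,\pi]^d$ when $d\ge3$. Now use $|\phi(x+e')-\phi(x)|\le\norm{Q_eT_x\nabla_{e'}U}$, and apply \eqref{sum} to $\nabla_{e'}U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
We have
\begin{equation}\label{decomposition}
\theta\cdot X(t)=M^\theta(t)+\int_0^t\varphi(\eta(u))\,\dd u,
\qquad \varphi:=\Div\theta+\sum_e(\theta\cdot e)\,r_e\in\cL^2 .
\end{equation}
By \eqref{flows}, $\norm{\Div\theta}_{-1}\le\norm{\theta}_\kappa\le C|\theta|$. Lemma \ref{lem:transience} with $U(\omega,\omega')=v(\omega')$, together with $\kappa_e\ge\gamma$, gives $|(v,r_e)|\le C\norm{\nabla v}_\kappa$. Hence
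\begin{equation}\label{drift}
\norm{\varphi}_{-1}\le C|\theta| ,
\end{equation}
and the upper bound follows from \eqref{flows} and Lemma \ref{lem:fb}.

For the lower bound, let $Z:=M^F$ with $F_e:=\theta\cdot e/w_e$. The compensator of $Z$ vanishes, because $\sum_e\theta\cdot e=0$. A reversed step has the opposite direction and the same rate, so $Z(u)\circ\Theta_u=-Z(u)$. For $u\le t$, the martingale property and Lemma \ref{lem:reversal} give
\[
\bE\big(Z(t)\varphi(\eta(u))\big)=\bE\big(Z(u)\varphi(\eta(u))\big)=-\bE\big(Z(u)\varphi(-\eta(0))\big)=0 .
\]
Thus, by \eqref{decomposition} and \eqref{isometry},
\[
\bE\big(Z(t)\,\theta\cdot X(t)\big)=2t|\theta|^2,\qquad \bE\big(Z(t)^2\big)\le2t|\theta|^2/\gamma .
\]
Schwarz's inequality completes the proof of \eqref{bounds}.
\end{proof}

\section{The Gaussian case}

From here on $r(u)=u$ and $s$ is a polynomial. So $r_e=\xi_e$ and $\pi$ is Gaussian.

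\subsection{Operators}

Let $\cP$ be the space of polynomials in finitely many of the variables $\omega(x)$. It is dense in $\cL^4$. For $v\in\cP$ put
\[
Gv:=\partial v+\sum_ew_e\nabla_ev=\Div\nabla v+Av,\qquad Av:=\partial v+\sum_e\xi_e\nabla_ev .
\]
Following $v$ along a trajectory, through the jumps and between them, we get
\begin{equation}\label{dynkin}
v(\eta(t))-v(\eta(0))=M^{\nabla v}(t)+\int_0^tGv(\eta(u))\,\dd u .
\end{equation}
The operator $A$ is skew-symmetric on $\cP$. Indeed, for $f,v\in\cP$, integration by parts and \eqref{flip} give, respectively,
\begin{align*}
(f,\partial v)+(\partial f,v)&=2\sum_e(\xi_ef,v),\\
\sum_e\big((f,\xi_e\nabla_ev)+(\xi_e\nabla_ef,v)\big)&=-2\sum_e(\xi_ef,v).
\end{align*}

For $0<\rho<1$ let $\delta:=\sqrt{1-\rho^2}$. \emph{Mehler's operator} $P=P_\rho$ is defined by
\[
\widetilde v(\omega,\omega'):=v(\rho\omega+\delta\omega'),\qquad Pv(\omega):=\int\widetilde v(\omega,\omega')\,\dd\pi(\omega').
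\]
Under $\pi\otimes\pi$, the pair $(\omega,\rho\omega+\delta\omega')$ is exchangeable and has marginals $\pi$. So $P$ is symmetric in $\cL^2$. It maps $\cP$ into itself, and on $\cP$ we have
\begin{equation}\label{mehler}
\nabla_eP=P\nabla_e,\qquad \partial P=\rho P\partial,\qquad P(\xi_ef)=\rho\,\xi_ePf+\delta\,Q_e\widetilde f .
\end{equation}
The last identity holds because $\xi_e$ is linear.

\subsection{The commutator estimate}

\begin{lemma}\label{lem:commutator}
There is $C<\infty$, independent of $\rho$, such that for all $f,v\in\cP$
\begin{align}
\norm{\nabla Pv}_\kappa&\le C\norm{\nabla v}_\kappa,\label{est1}\\
|(v,APv)|&\le C\delta\,\norm{\nabla v}_\kappa^2,\label{est2}\\
|(f,APv)|&\le C\delta^{-1}\norm{\nabla f}_\kappa\norm{\nabla v}_\kappa.\label{est3}
\end{align}
\end{lemma}

\begin{proof}
The polynomial $\gamma+s(u)$ is at least $\gamma$, so it is comparable to $1+u^{2k}$, where $2k$ is its degree. Hence $P\kappa_e\le C\kappa_e$, uniformly in $\rho$. By Jensen's inequality and the symmetry of $P$,
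\[
\big(\kappa_e,(P\nabla_ev)^2\big)\le\big(P\kappa_e,(\nabla_ev)^2\big)\le C\big(\kappa_e,(\nabla_ev)^2\big),
\]
which is \eqref{est1}.

By the first two identities in \eqref{mehler}, the derivative $\partial$ cancels in
\[
APv-\rho PAv=\sum_e\big(\xi_eP\nabla_ev-\rho P(\xi_e\nabla_ev)\big).
\]
Take the scalar product with $f$. On the left, $(f,PAv)=-(v,APf)$. On the right we get $\sum_e(P(\xi_ef)-\rho\xi_ePf,\nabla_ev)$. So the third identity in \eqref{mehler} yields
\begin{equation}\label{commutator}
(f,APv)+\rho\,(v,APf)=\delta\,q(f,v),\qquad q(f,v):=\sum_e(Q_e\widetilde f,\nabla_ev).
\end{equation}
Since $\nabla_{e'}\widetilde f(\omega,\omega')=(\nabla_{e'}f)(\rho\omega+\delta\omega')$, the norm of $\nabla_{e'}\widetilde f$ in $\cL^2(\pi\otimes\pi)$ equals $\norm{\nabla_{e'}f}$. Thus Lemma \ref{lem:transience} and $\kappa_e\ge\gamma$ give
\[
|q(f,v)|\le C\norm{\nabla f}_\kappa\norm{\nabla v}_\kappa ,
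\]
uniformly in $\rho$. Putting $f=v$ in \eqref{commutator} proves \eqref{est2}. Finally, subtract from \eqref{commutator} the same identity with $f$ and $v$ exchanged, multiplied by $\rho$. This gives $\delta\,(f,APv)=q(f,v)-\rho\,q(v,f)$, and \eqref{est3} follows.
\end{proof}

\section{Proof of the CLT}

We first approximate the drift by the range of $G$, and then the walk by a martingale.

\begin{proposition}\label{prop:dense}
If $g\in\cL^2$ and $\norm{g}_{-1}<\infty$, then $\inf_{v\in\cP}\norm{g+Gv}_{-1}=0$.
\end{proposition}

\begin{proof}
Let $\cG$ be the closure of $\nabla\cP$ in $\cV$. Since $\cP$ is dense in $\cL^4$, any $g\in\cL^2$ with $\norm{g}_{-1}<\infty$ defines a functional $\nabla f\mapsto(f,g)$, $f\in\cP$, on $\cG$, whose norm is $\norm{g}_{-1}$. It suffices to show that the functionals defined by $GP_\rho v$, with $v\in\cP$ and $0<\rho<1$, are bounded and span a dense subspace of the dual of $\cG$.

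By \eqref{est1}, the rule $P_\rho\nabla v:=\nabla P_\rho v$ defines uniformly bounded operators on $\cG$. As $\rho\to1$ they converge to the identity on $\nabla\cP$, hence strongly on $\cG$. By \eqref{est1} and \eqref{est3},
\[
B_\rho(\nabla f,\nabla v):=(f,GP_\rho v)=-\langle\nabla f,P_\rho\nabla v\rangle+(f,AP_\rho v)
\]
extends, for each $\rho$, to a bounded bilinear form on $\cG$. The functional defined by $GP_\rho v$ is $B_\rho(\cdot,\nabla v)$. By \eqref{est2} and continuity,
\[
\big|B_\rho(h,h)+\langle h,P_\rho h\rangle\big|\le C\delta\norm{h}_\kappa^2,\qquad h\in\cG .
\]
So $B_\rho(h,h)\to-\norm{h}_\kappa^2$ as $\rho\to1$.

Suppose that all our functionals vanish at some $h\in\cG$. Then $B_\rho(h,\nabla v)=0$ for all $v\in\cP$, so $B_\rho(h,h)=0$ for every $\rho$. Hence $h=0$. As $\cG$ is a Hilbert space, this proves density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (2)]
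Fix $\theta\in\R^d$. By \eqref{drift} and Proposition \ref{prop:dense} there are $v_n\in\cP$ with $\varepsilon_n:=\norm{\varphi+Gv_n}_{-1}\to0$. Adding \eqref{decomposition} and \eqref{dynkin} gives
\[
\theta\cdot X(t)-M^{\theta+\nabla v_n}(t)=v_n(\eta(0))-v_n(\eta(t))+\int_0^t(\varphi+Gv_n)(\eta(u))\,\dd u .
\]
By stationarity and Lemma \ref{lem:fb},
\[
\varlimsup_{t\to\infty}t^{-1}\bE\Big(\big(\theta\cdot X(t)-M^{\theta+\nabla v_n}(t)\big)^2\Big)\le2\varepsilon_n^2 .
\]
Together with \eqref{flows}, this implies $\norm{\nabla v_n-\nabla v_m}_\kappa\le\varepsilon_n+\varepsilon_m$. So $\theta+\nabla v_n$ converges in $\cV$ to a flow $F$, and $\bE((\theta\cdot X(t)-M^F(t))^2)=o(t)$.

Let $F^1,\dots,F^d$ be the flows obtained in this way from the coordinate vectors, and put $M:=(M^{F^1},\dots,M^{F^d})$. Then
\begin{equation}\label{approximation}
\lim_{t\to\infty}t^{-1}\bE\big(|X(t)-M(t)|^2\big)=0 .
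\end{equation}
By \eqref{isometry}, the limits $\sigma^2_{kl}$ exist and equal $\sum_e\int w_eF^k_eF^l_e\,\dd\pi$. By \eqref{bounds}, $\sigma^2\ge2\gamma I$.

We now use the martingale CLT \cite[Section VIII.3]{js}. It states that square integrable martingales started at $0$ converge in law to Brownian motion with covariance $\sigma^2$ if, for every $t$ and $a>0$, the following hold: their predictable covariations at time $t$ tend in probability to $t\sigma^2$, and the expected sum of the squares of their jumps of size greater than $a$, up to time $t$, tends to $0$.

For $N^{-1/2}M(N\,\cdot)$, Proposition \ref{prop:stat} and the ergodic theorem give the first condition:
\[
N^{-1}\int_0^{Nt}\sum_e\big(w_eF^k_eF^l_e\big)(\eta(u))\,\dd u\to t\sigma^2_{kl}\quad\text{a.s.}
\]
With $\mathbf F_e:=(F^1_e,\dots,F^d_e)$, the expectation in the second condition equals
\[
t\sum_e\int_{\{|\mathbf F_e|>a\sqrt N\}}w_e|\mathbf F_e|^2\,\dd\pi ,
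\]
which tends to $0$ by dominated convergence. So $N^{-1/2}M(N\,\cdot)$ converges to Brownian motion with covariance $\sigma^2$. By \eqref{approximation}, the finite dimensional distributions of $N^{-1/2}X(N\,\cdot)$ have the same limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af}
L.\ Ambrosio, A.\ Figalli:
On flows associated to Sobolev vector fields in Wiener spaces: an approach \`a la DiPerna\,--\,Lions.
{\sl J.\ Funct.\ Anal.} {\bf 256}: 179--214 (2009)

\bibitem{app}
D.\ Amit, G.\ Parisi, L.\ Peliti:
Asymptotic behavior of the `true' self-avoiding walk.
{\sl Phys.\ Rev.\ B} {\bf 27}: 1635--1645 (1983)

\bibitem{bl}
H.\ J.\ Brascamp, E.\ H.\ Lieb:
On extensions of the Brunn\,--\,Minkowski and Pr\'ekopa\,--\,Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation.
{\sl J.\ Funct.\ Anal.} {\bf 22}: 366--389 (1976)

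\bibitem{cg}
G.\ Cannizzaro, H.\ Giles:
An invariance principle for the 2d weakly self-repelling Brownian polymer.
{\tt arXiv:2403.06730} (2024)

\bibitem{dl}
R.\ J.\ DiPerna, P.-L.\ Lions:
Ordinary differential equations, transport theory and Sobolev spaces.
{\sl Invent.\ Math.} {\bf 98}: 511--547 (1989)

\bibitem{funaki}
T.\ Funaki:
Stochastic interface models.
In: {\sl Lecture Notes in Mathematics} {\bf 1869}, Springer, 2005

\bibitem{htv10}
I.\ Horv\'ath, B.\ T\'oth, B.\ Vet\H o:
Diffusive limit for the myopic (or ``true'') self-avoiding random walk in $d\ge3$.
{\tt arXiv:1004.4262} (2010)

\bibitem{htv12}
I.\ Horv\'ath, B.\ T\'oth, B.\ Vet\H o:
Diffusive limits for ``true'' (or myopic) self-avoiding random walks and self-repellent Brownian polymers in $d\ge3$.
{\sl Probab.\ Theory Related Fields} {\bf 153}: 691--726 (2012), {\tt arXiv:1009.0401}

\bibitem{rsc}
I.\ Horv\'ath, B.\ T\'oth, B.\ Vet\H o:
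Relaxed sector condition.
{\tt arXiv:1202.5915} (2012)

\bibitem{js}
J.\ Jacod, A.\ N.\ Shiryaev:
{\sl Limit Theorems for Stochastic Processes.} Second edition, Springer, 2003

\bibitem{kv}
C.\ Kipnis, S.\ R.\ S.\ Varadhan:
Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions.
{\sl Commun.\ Math.\ Phys.} {\bf 104}: 1--19 (1986)

\bibitem{klo}
T.\ Komorowski, C.\ Landim, S.\ Olla:
{\sl Fluctuations in Markov Processes.} Springer, 2012

\bibitem{kmmp}
E.\ Kosygina, L.\ Mar\^ech\'e, T.\ Mountford, J.\ Peterson:
Functional limit theorems for self-interacting random walks.
{\tt arXiv:2610.28935} (2026)

\bibitem{kt}
G.\ Kozma, B.\ T\'oth:
Central limit theorem for random walks in doubly stochastic random environment: $\mathcal H_{-1}$ suffices.
{\sl Ann.\ Probab.} {\bf 45}: 4307--4347 (2017)

\bibitem{ly}
C.\ Landim, H.-T.\ Yau:
Fluctuation-dissipation equation of asymmetric simple exclusion processes.
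{\sl Probab.\ Theory Related Fields} {\bf 108}: 321--356 (1997)

\bibitem{lz}
T.\ J.\ Lyons, W.\ Zheng:
A crossing estimate for the canonical process on a Dirichlet space and a tightness result.
{\sl Ast\'erisque} {\bf 157--158}: 249--271 (1988)

\bibitem{svy}
S.\ Sethuraman, S.\ R.\ S.\ Varadhan, H.-T.\ Yau:
Diffusive limit of a tagged particle in asymmetric simple exclusion processes.
{\sl Comm.\ Pure Appl.\ Math.} {\bf 53}: 972--1006 (2000)

\bibitem{toth95}
B.\ T\'oth:
The `true' self-avoiding walk with bond repulsion on $\Z$: limit theorems.
{\sl Ann.\ Probab.} {\bf 23}: 1523--1556 (1995)

\bibitem{toth25}
B.\ T\'oth:
Central limit theorem for random walks in divergence free random drift field -- revisited.
{\tt arXiv:2501.00897} (2025)

\bibitem{toth26}
B.\ T\'oth:
Central limit theorem for random walk in degenerate divergence-free random environment: $\mathcal H_{-1}$ reloaded with relaxed ellipticity.
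{\tt arXiv:2602.16479} (2026)

\bibitem{tv12}
B.\ T\'oth, B.\ Valk\'o:
Superdiffusive bounds on self-repellent Brownian polymers and diffusion in the curl of the Gaussian free field in $d=2$.
{\sl J.\ Stat.\ Phys.} {\bf 147}: 113--131 (2012)

\bibitem{tv11}
B.\ T\'oth, B.\ Vet\H o:
Continuous time `true' self-avoiding random walk on $\Z$.
{\sl ALEA} {\bf 8}: 59--75 (2011)

\bibitem{tw}
B.\ T\'oth, W.\ Werner:
The true self-repelling motion.
{\sl Probab.\ Theory Related Fields} {\bf 111}: 375--452 (1998)

\bibitem{varadhan}
S.\ R.\ S.\ Varadhan:
Self diffusion of a tagged particle in equilibrium for asymmetric mean zero random walk with simple exclusion.
{\sl Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} {\bf 31}: 273--285 (1995)

\end{thebibliography}

\end{document}
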